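\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\begin{document}
\begin{center}
{\large\bf Analysis of the $D_{s3}^*(2860)$ with QCD sum rules at next-to-leading order, and the two-loop spectral density for arbitrary spin}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article, we calculate the $\mathcal O(\alpha_s)$ correction to the spectral density of the heavy-light twist-two current for every spin $J$, with the exact dependence on the heavy quark mass, and give it explicitly for $J=2$ and $3$. We also obtain the leading quark and gluon condensate terms for all $J\ge2$. For $J=3$ our gluon condensate term corrects the one in use, and agrees with the known heavy quark limit. Applied to the $D_{s3}^*(2860)$, the new sum rule gives $f_{D_{s3}^*}(1.5\,{\rm GeV})=(3.0\pm0.6)\,{\rm GeV}^4$, about half of the leading-order estimate, and $M_{D_{s3}^*}=(3.05\pm0.12)\,{\rm GeV}$.
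\end{abstract}

\section{Introduction}

The $D^*_{sJ}(2860)$ was discovered by the BaBar collaboration in the $DK$ channel in 2006, and was seen in the $D^*K$ channel three years later \cite{BaBar}. In 2014, the LHCb collaboration resolved it into a spin-1 and a spin-3 state. The latter, the $D_{s3}^*(2860)$, has the mass $(2860.5\pm2.6\pm2.5\pm6.0)\,{\rm MeV}$ and is the natural candidate for the $1^3{\rm D}_3$ $c\bar s$ meson \cite{LHCb}.

The D-wave heavy-light mesons were first treated with the QCD sum rules \cite{SVZ,RRY} in the heavy quark effective theory (HQET), without radiative corrections \cite{Wei,Zhou}. The closest work to ours is that of Z.~G.~Wang \cite{Wang}, who studied the $D_{s3}^*(2860)$ in full QCD at leading order. He chose the Borel windows to reproduce the measured mass and obtained $f_{D_{s3}^*}=(5.46\pm1.02)\,{\rm GeV}^4$. Such decay constants, and their spin-2 counterparts \cite{WangDi}, enter the sum rules for strong and semileptonic decays \cite{WangDecay,Colangelo}.

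For $J\ge2$ the currents have anomalous dimensions, so a leading-order calculation does not fix the scale at which the decay constant is defined. The radiative corrections are known at finite quark mass for currents without derivatives \cite{CS,Tensor}, and for massless quarks at $J=2,3$ \cite{BN,Gracey}. To our knowledge, they have not been calculated for a heavy-light current with $J\geq2$ at finite quark mass. In this article we calculate them for all $J$. The main result is Eq.~(\ref{main}), and its spin-3 case is Eq.~(\ref{R3}).

In Sect.~2 we derive the spectral densities and the sum rules. Sect.~3 contains the numerical results and discussions, and we conclude in Sect.~4.

\section{QCD sum rules for the $D_{s3}^*(2860)$ and for arbitrary spin}

We start from the correlation function
\begin{equation}
\Pi_J(p^2)=i\int d^4x\,e^{ipx}\langle0|T\{O_J(x)O_J^\dagger(0)\}|0\rangle,\qquad
O_J=\bar q\,\slashed z\,(iz\cdot D)^{n}Q,\qquad n=J-1,
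\end{equation}
where $z^2=z\cdot p=0$ and $z\cdot z^*=-1$. The product $z^{\mu_1}\cdots z^{\mu_J}$ is a normalized spin-$J$ polarization tensor. Hence lower spins and total derivatives drop out, and $O_J$ is renormalized multiplicatively. We use the $\overline{\rm MS}$ scheme for $O_J$ and the pole mass $m$ for $Q$. The light quark is massless except in the Born term.

Contracting the current $J_{\mu\nu\rho}$ of Ref.~\cite{Wang} with $z^\mu z^\nu z^\rho$ gives $12\,O_3$, up to a phase and hermitian conjugation. We keep the definition $\langle0|J_{\mu\nu\rho}|D_{s3}^*\rangle=f_{D_{s3}^*}\varepsilon_{\mu\nu\rho}$. With $\rho_J={\rm Im}\,\Pi_J/\pi$, the hadronic representation is then
\begin{equation}
144\,\rho_3(s)=f_{D_{s3}^*}^2\,\delta(s-M_{D_{s3}^*}^2)+\cdots .
\end{equation}

Throughout we use
\begin{gather}
r=\frac{m^2}{s},\quad w=1-r,\quad h=\frac{C_F\alpha_s}{4\pi},\quad \beta=\frac{J}{2J+1},\quad B_l=\frac{l!^2}{(2l+1)!},\quad \nu_l=\frac{B_l}{2^l},\nonumber\\
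\phi(x)=x^{2J}(1-\beta x),\qquad \lambda_l(x)=\sum_{j=1}^l\frac{1-x^j}{j},\qquad {\cal D}=8\,{\rm Li}_2(r)+4\ln r\ln w,\nonumber\\
H_l=\sum_{j=1}^l\frac1j,\qquad H=H_J,\qquad H^{(2)}=\sum_{j=1}^J\frac1{j^2},\qquad \gamma_J=4H-3-\frac{2}{J(J+1)} .
\end{gather}
A bar over a number means $\bar u=1-u$. In intermediate steps we set $s=\mu^2=1$.

\subsection{Angular averages and the Born term}

Let $p_1$ and $p_2$ be the momenta of the heavy and light quarks. In the rest frame of $p$, define
\[
a=z\cdot p_1,\quad b=-z\cdot p_2,\quad x=2|\vec p_2|,\quad X=4\vec p_1^{\,2},\quad Z=-4\vec p_1\cdot\vec p_2,\quad
L_l=(x\sqrt X)^lP_l\Big(\frac{Z}{x\sqrt X}\Big),
\]
where $P_l$ is the Legendre polynomial. By the addition theorem, the average over the orientation of the final state is $\langle a^lb^{*l}\rangle=\nu_lL_l$. Differentiating with respect to $\vec p_1$ and $\vec p_2$ gives
\begin{gather}
\langle a^jb^{l-j}b^{*l}\rangle=\nu_l\,x^{2(l-j)}L_j,\qquad
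\langle b^ja^{l-j}a^{*l}\rangle=\nu_l\,X^{l-j}L_j,\nonumber\\
\langle a^nb\,b^{*n}a^*\rangle=\frac{\nu_n}{4}\big(ZL_n-\bar\beta L_J\big).\label{avg}
\end{gather}
Note that $\nu_J=\beta\nu_n/4$. We abbreviate the basic trace as
\[
{\cal T}(k_1,k_2)=\tfrac14{\rm Tr}[\slashed k_1\slashed z\slashed k_2\slashed z^*]=k_1\cdot k_2+2\,{\rm Re}\,(z\cdot k_1)(z^*\cdot k_2).
\]
For the two-body cut, $a=b$, $x=w$ and $\langle|a|^{2n}{\cal T}(p_1,p_2)\rangle=\nu_n\phi(w)/(2w)$. Therefore
\begin{equation}
\rho_J^{\rm pert}(s)=\frac{3\nu_n}{8\pi^2}\,s^J\Big[\phi(w)+\frac{2mm_q}{s}w^{2J-1}+h\,R_J\Big],\label{pert}
\end{equation}
where the term linear in $m_q$ comes from $p_1\cdot p_2\to p_1\cdot p_2+mm_q$. For $J=3$ the first two terms agree with Ref.~\cite{Wang}. We now calculate $R_J$ in the Feynman gauge.

\subsection{Virtual corrections}

We work in $4-2\epsilon$ dimensions and omit a factor $e^{\gamma_E\epsilon}\Gamma(1+\epsilon)$ common to the virtual and real corrections. The one-loop vertex has the form $a^n[(1+hF_1)\slashed z+hF_2\,ma]$.

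In the gluon exchange diagram, assign the Feynman parameters $\xi u$ and $\xi\bar u$ to the heavy and light lines. Because $z^2=0$, the $n$ derivatives only supply the factor $(\bar\xi a)^n$. With $\delta=u(u-w-i0)$, the diagram gives
\begin{align}
F_1^{\rm ex}&=\int_0^1\! d\xi\,du\,\bar\xi^{\,n}\xi^{-2\epsilon}\Big[\Big(\frac{2w\bar\xi}{\xi}+2ur\Big)\delta^{-1-\epsilon}-2\xi+\frac{2(1-\epsilon)^2}{\epsilon}\,\xi\,\delta^{-\epsilon}\Big],\nonumber\\
{\rm Re}\,F_2&=-4\,{\rm Re}\int_0^1\! d\xi\,du\,\frac{u\,\bar\xi^{J}}{\delta}=-\frac4{J+1}\ln\frac rw .
\end{align}
A gluon joining the current to the light line gives a scaleless integral. A gluon joining it to the heavy line, the field renormalization and the counterterm add to $F_1$, respectively,
\begin{equation}
\frac{2r^{-\epsilon}}{\epsilon}\int_0^1\frac{d\xi}{\xi^{1+2\epsilon}}(\bar\xi^J-\bar\xi),\qquad
-\frac12\Big(\frac3\epsilon-3\ln r+4\Big),\qquad \frac{\gamma_J}{\epsilon}.
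\end{equation}
The two singular integrals are, to the required order,
\begin{align*}
\int_0^1 d\xi\,\xi^{-1-2\epsilon}\bar\xi^J&=-\frac1{2\epsilon}-H-\epsilon\,(H^2+H^{(2)}),\\
\int_0^1du\,\delta^{-1-\epsilon}&=-(-w-i0)^{-1-2\epsilon}\Big[\frac{r^\epsilon}{\epsilon}+2\epsilon\,{\rm Li}_2\Big(\frac1r\Big)\Big].
\end{align*}
With $\Lambda=\ln(w^2/r)$, the sum is
\begin{align}
{\rm Re}\,F_1={}&-\frac1{\epsilon^2}+\frac{2\Lambda-5}{2\epsilon}-\frac{\Lambda^2}2+\frac{4\pi^2}3+\ln^2r+2\,{\rm Li}_2(r)+4H\ln w-\frac12\ln r+2\nonumber\\
&-4(H^2+H^{(2)})+\frac{2r}{J+1}\ln\frac rw+\frac{2(2H_{J+1}-3-\ln w)}{J(J+1)} .
\end{align}
The interference with the Born amplitude contributes to $R_J$ the amount
\begin{equation}
R_{\rm V}=2\phi(w)\,{\rm Re}\,F_1+\frac{4\beta r}{J+1}\,w^{2J+1}\ln\frac rw .\label{RV}
\end{equation}

\subsection{Real corrections}

Let $k$ be the gluon momentum, $P=p_1+k$, $K=p_2+k$ and $y_i=2p_i\cdot k$. We introduce
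\begin{equation}
t=1-x,\qquad \zeta=\frac xw,\qquad \sigma=\frac rt,\qquad \kappa=1-\sigma=\frac{w-x}{t}.\label{var}
\end{equation}
Then $y_1=w-x$, $X=(1+r-y_2)^2-4r$ and $Z=xw-(2-x)y_2$. The phase space is $0<x<w$, $0<y_2<x\kappa$. Apart from the coupling and the color matrix, the amplitude is
\begin{equation}
M^\mu=\bar u(p_1)\Big[b^n\frac{\gamma^\mu(\slashed P+m)\slashed z}{y_1}-a^n\frac{\slashed z\slashed K\gamma^\mu}{y_2}-C\,z^\mu\slashed z\Big]v(p_2),\qquad C=\frac{b^n-a^n}{b-a}.\label{amp}
\end{equation}
It satisfies $k_\mu M^\mu=0$, since $z\cdot k=b-a$. Its contribution to $R_J$ is $(2/\nu_n)\int dx\,dy_2\langle W\rangle$, where $W=-\frac14\sum M^\mu M_\mu^*$. The traces give
\begin{align}
W={}&|b|^{2n}\Big[\frac{2{\cal T}(k,p_2)}{y_1}-\frac{4r{\cal T}(P,p_2)}{y_1^2}\Big]+|a|^{2n}\frac{2{\cal T}(p_1,k)}{y_2}+|C|^2{\cal T}(p_1,p_2)\nonumber\\
&+2\,{\rm Re}\Big[\frac{2aCb^{*n}{\cal T}(P,p_2)}{y_1}+\frac{2bCa^{*n}{\cal T}(p_1,K)}{y_2}+\frac{(ab^*)^nN}{y_1y_2}\Big],\\
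N={}&w(x-y_2)-ry_2-2x|a|^2-2(w-y_2)|b|^2-2a^*b+2(r+x-y_2)ab^* .\nonumber
\end{align}
We average with Eq.~(\ref{avg}), and eliminate $XL_n$ by the Legendre recursion $\beta x^2XL_n=ZL_J-\bar\beta L_{J+1}$. This yields $2\langle W\rangle/\nu_n=W_Q+W_q+W_I+W_C$, where $W_C$ is the $|C|^2$ term and
\begin{align}
W_Q&=\frac{2x^{2n}}{y_1}\big[y_2+\beta(Z-x^2)\big]-\frac{4r\phi(x)}{xy_1^2}+\frac{4x(1-\beta x)}{y_1}\sum_{j=1}^nx^{2(n-j)}L_j,\nonumber\\
W_q&=\frac{2X^n}{y_2}\big[y_1+\beta(Z-X)\big]+\frac{4(w-y_2-\beta X)}{y_2}\sum_{j=1}^nX^{n-j}L_j,\\
W_I&=\frac{2}{y_1y_2}\Big\{x(w-y_2)(1-\beta x)L_n+\Big[r-\beta y_1+\Big(\frac2x-1-\beta\Big)y_2\Big]L_J+\frac{\bar\beta}{x}L_{J+1}\Big\}.\nonumber
\end{align}

We treat the infrared singularities by the standard subtraction method. At $y_2=0$ we have $L_l=(xw)^l$, so the collinear poles of $W_q$ and $W_I$ are
\begin{equation}
S_q=\frac{\phi(w)}{wy_2}\Big(2\bar\zeta+4\sum_{j=1}^n\zeta^j\Big),\qquad S_I=\frac{\phi(w)}{wy_2}\,\frac{4\zeta^J}{\bar\zeta}.
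\end{equation}
Their sum contains the splitting function $(1+\zeta^2)/\bar\zeta$, as it must. The soft singularity of $W_Q$ is that of $S_Q=-4\phi(w)/(x\kappa y_1)$. Each difference $W_i-S_i$ is integrable in four dimensions, and we call its integral $R_i$.

In $4-2\epsilon$ dimensions the splitting function acquires the term $-\epsilon\bar\zeta$. The measure acquires the factor $(\zeta\kappa)^{-2\epsilon}(t\eta\bar\eta)^{-\epsilon}/\Gamma(1-\epsilon)$, where $\eta=y_2/(x\kappa)$. The $\eta$ integral is a beta function, and the three subtraction terms together give
\begin{align}
R_S=\phi(w)\Big[&\frac2{\epsilon^2}+\frac{5-2\Lambda}{\epsilon}+\Lambda^2-5\Lambda-2\pi^2+4\,{\rm Li}_2\Big(-\frac wr\Big)\nonumber\\
&+17-3\ln r+2\int_0^1d\zeta\,(1+\zeta)\ln t\Big].\label{RS}
\end{align}
The poles cancel those of Eq.~(\ref{RV}). The dilogarithms, the double logarithms and the $\pi^2$ terms of the two equations combine into $\phi(w){\cal D}$.

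The remaining integrals can be done for arbitrary $J$ because $L_l$ is a harmonic polynomial in $\vec p_1=-\vec p_2-\vec k$. Expanding it in $\vec k$ gives
\begin{equation}
L_l=x^{2l}\sum_{j=0}^l\binom lj\Big(-\frac\kappa x\Big)^j\sum_{i=0}^j\binom ji^2(-t)^i\eta^{j-i}\bar\eta^{\,i}.
\end{equation}
We integrate over $\eta$ with beta functions and resum by the binomial theorem:
\begin{align}
\int_0^{x\kappa}\!dy_2\,L_l&=x^{2l+1}\,\frac{1-\sigma^{l+1}}{l+1},\nonumber\\
\int_0^{x\kappa}\frac{dy_2}{y_2}\big[L_l-(xw)^l\big]&=x^l\Big(\int_0^1+\int_0^t\Big)\frac{dv}{v}\big[(w-\kappa v)^l-w^l\big]\nonumber\\
&=-(xw)^l\big[\lambda_l(\zeta\sigma)+\lambda_l(\zeta)\big].
\end{align}
These two formulas give
\begin{align}
R_Q&=\int_0^w\frac{dx}{w-x}\Big\{\phi(x)\big[\kappa^2+4\lambda_J(\sigma)\big]+4\big[\phi(w)-\phi(x)\big]\Big\},\label{RQ}\\
R_I&=4\int_0^w\frac{dx}{w-x}\Big\{-\phi(w)\zeta^J\big[\lambda_J(\zeta)+\lambda_J(\zeta\sigma)\big]+\frac{\phi(x)}{J}(\zeta^{-J}-1)\nonumber\\
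&\hspace{7.5em}+\frac{\phi(x)-rx^{2J}\sigma^J-\bar\beta w(xw)^J}{J+1}\Big\}.\label{RI}
\end{align}

For $W_q$ we integrate over $x$ first, which is an average over the decay $K\to p_2+k$. The range of $x$ has length $\sqrt X$. Since $z^2=0$, the mean of $(z\cdot p_2)^j$ is $(z\cdot K)^j/(j+1)$, so the mean of $L_j$ is $X^j/(j+1)$. The mean of $y_1$ is $(w-y_2)/2$. Thus
\[
\int dx\,W_q=(4H-3)\,X^{J-1/2}\,\frac{w-y_2-\beta X}{y_2}.
\]
Now we insert $B_lX^{l+1/2}=\int dx\,[x(w-x)-ty_2]_+^l$, where $[\cdots]_+$ is the positive part, and impose a cutoff $y_2>y_0$. After the $y_2$ integration and one integration by parts,
\begin{align*}
\int dx\,dy_2\,W_q=(4H-3)\Big\{&\phi(w)\Big[\ln\frac{w^2}{y_0}+H-2H_{2J}\Big]+\frac{2\beta w^{2J+1}}{2J+1}\\
&-\frac2{B_n}\int_0^wdx\,x^n(w-x)^J\,t\ln t\Big\}.
\end{align*}
With the same cutoff,
\begin{align*}
\int dx\,dy_2\,S_q=\phi(w)\Big[&(4H-3)\ln\frac{w^2}{y_0}+6-2H^2-6H^{(2)}\\
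&-\int_0^1d\zeta\,\Big(2\bar\zeta+4\sum_{j=1}^n\zeta^j\Big)\ln t\Big].
\end{align*}
The difference of the last two expressions is $R_q$, and it is independent of $y_0$.

The term $W_C$ is finite and is the cut of a sunset diagram. We write $C=n\int_0^1du\,(ua+\bar ub)^{n-1}$. For the heavy quark, the light quark and the gluon we take the proper times $\tau/x_i$, with $(x_1,x_2,x_3)=(t,x\xi,x\bar\xi)$.

The trace ${\cal T}(p_1,p_2)$ involves only the momentum components orthogonal to $z$ and $z^*$, while $C$ involves only the other two. The Gaussian integrals therefore factorize, and Wick's theorem gives
\begin{align*}
{\cal T}(p_1,p_2)&\to x_1x_2\Big(1+\frac1\tau\Big),\\
|C|^2&\to\frac{n^2(n-1)!}{(2\tau)^{n-1}}\int_0^1du\,dv\,\big(x_1x_2+uv\,x_1x_3+\bar u\bar v\,x_2x_3\big)^{n-1}.
\end{align*}
The discontinuity of the $\tau$ integral replaces $\tau^{-j}$ by $\kappa^{j+1}/(j+1)!$, and the measure is $dx_1dx_2$. Hence
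\begin{align}
R_C&=\frac{4n}{B_n}\int_0^wdx\,x^Jt\,\kappa^n\Big(1+\frac\kappa J\Big)Y_J(x),\nonumber\\
Y_J(x)&=\int_0^1d\xi\,du\,dv\;\xi\big[t(\xi+uv\bar\xi)+x\,\bar u\bar v\,\xi\bar\xi\,\big]^{J-2}.\label{RC}
\end{align}
Here $Y_J$ is a polynomial, with $Y_2=1/2$ and $Y_3=(1+17t)/48$. The term is absent for $J=1$.

\subsection{The two-loop spectral density}

We add $R_{\rm V}+R_S+R_Q+R_I+R_q+R_C$. The purely polynomial integrals in Eqs.~(\ref{RQ}) and (\ref{RI}) are done with $\int_0^1d\zeta\,(1-\zeta^l)/\bar\zeta=H_l$ and
\[
\lambda_J(\zeta\sigma)=\lambda_J(\zeta)+\sum_{j=1}^J\zeta^j\frac{1-\sigma^j}{j},\qquad
\int_0^1d\zeta\,\frac{\zeta^J\lambda_J(\zeta)}{\bar\zeta}=\sum_{j=1}^J\frac{H_{J+j}-H_J}{j}=\frac{H^{(2)}}2 .
\]
The last equality holds because the sum increases by $1/(2J^2)$ from $J-1$ to $J$. Restoring $\mu$, we obtain for every $J\ge1$
\begin{equation}
\boxed{\begin{aligned}
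R_J={}&\phi(w)\Big[{\cal D}+2\gamma_J\ln\frac{sw}{\mu^2}-4\ln w+\ln r+c_J\Big]+c_J'\,w^{2J+1}\\
&+\frac{4r\,w^{2J}}{J+1}\ln\frac rw+\int_0^wdx\,{\cal K}_J
\end{aligned}}\label{main}
\end{equation}
where, in the variables of Eq.~(\ref{var}),
\begin{align}
{\cal K}_J={}&\frac{1}{w-x}\Big\{\phi(x)\big[\kappa^2+4\lambda_J(\sigma)\big]+\frac{4r}{J+1}x^{2J}(1-\sigma^J)\nonumber\\
&\qquad\quad+4\phi(w)\Big[(1-\zeta^J)\ln t-\sum_{j=1}^J\zeta^{J+j}\frac{1-\sigma^j}{j}\Big]\Big\}\nonumber\\
&-\frac{2(4H-3)}{B_n}\,x^n(w-x)^Jt\ln t+\frac{4n}{B_n}\,x^Jt\,\kappa^n\Big(1+\frac\kappa J\Big)Y_J(x),\\
c_J={}&15-2H^2-6H^{(2)}-3H-(8H-10)H_{2J}+\frac{4(H_{2J}-H)}{J}+\frac{4(2H_{J+1}-3)}{J(J+1)},\nonumber\\
c_J'={}&\frac{\beta(8H_{J+1}-10)-4(H_{2J}-H)}{2J+1}.\nonumber
\end{align}

The pole at $x=w$ cancels, so ${\cal K}_J$ is a Laurent polynomial in $t$ plus a polynomial times $\ln t$. Its integral contains only polynomials and $\ln r$. For $J=1,2,3$ the constants are $c_J=9,\,-\frac{73}{18},\,-\frac{281}{18}$ and $c_J'=-\frac49,\,-\frac7{75},\,\frac{41}{735}$, and we find
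\begin{align}
3R_1={}&w^2(2+r){\cal D}-2w^2(4+5r)\ln w+2r(5r^2-4r-5)\ln r\nonumber\\
&+6-15r+4r^2+5r^3,\label{R1}\\[1mm]
5R_2={}&w^4(3+2r)\Big[{\cal D}+\frac{16}3\ln\frac s{\mu^2}\Big]+4w^5\ln w\nonumber\\
&+\frac r3\big(44r^4-116r^3+72r^2+18r-144\big)\ln r\nonumber\\
&-42w+\frac{73}3w^2+\frac43w^3-\frac{91}3w^4+\frac{227}{15}w^5,\label{R2}\\[1mm]
7R_3={}&w^6(4+3r)\Big[{\cal D}+\frac{25}3\ln\frac s{\mu^2}\Big]+\frac23w^6(26+9r)\ln w\nonumber\\
&+r\big(19r^6-86r^5+139r^4-80r^3+3r^2+148r-110\big)\ln r\nonumber\\
&+33w-\frac{341}2w^2+\frac{187}2w^3+\frac{191}{12}w^4-\frac{29}{60}w^5-\frac{10771}{90}w^6+\frac{1938}{35}w^7.\label{R3}
\end{align}
The last two lines of Eq.~(\ref{R3}) sum to $-\frac{889}{9}w^6+\frac{646}{35}w^7+\frac{613}{280}w^8+\cdots$ near threshold.

There are two checks which were not used in the derivation.
\begin{itemize}
\item Eq.~(\ref{R1}) is the known correction for the vector current, Eq.~(9) of Ref.~\cite{CS}.
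\item As $r\to0$, the mass singularities cancel in Eqs.~(\ref{R1})--(\ref{R3}), and the coefficient of $r\ln r$ is $-6J$. This is exactly the logarithm absorbed by the running mass in the Born term $\phi(w)=\bar\beta-Jr+\cdots$.
\end{itemize}

\subsection{Vacuum condensates}

Let $J\ge2$. A light quark of zero momentum cannot attach to a current without a gluon, since it brings the factor $b^n=0$. The quark condensate therefore first appears at $\mathcal O(\alpha_s)$, through the last two terms of Eq.~(\ref{amp}) at $p_2=0$. We replace the light quark cut by $\langle\bar qq\rangle/12$ times the unit matrix and keep the gluon off shell. The interference term vanishes because $\slashed z^2=0$, and we get
\[
\rho_J^{\bar qq}=h\,m\langle\bar qq\rangle\,8\pi\!\int d\Phi_2\,|a|^{2n-2}\Big(\frac{4|a|^2}{k^2}-1\Big).
\]
Here $1/k^2$ means $\partial/\partial m_g^2$ at gluon mass $m_g=0$. We have $8\pi\int d\Phi_2|a|^{2l}=\nu_lX^{l+1/2}$ with $X=(1+r-m_g^2)^2-4r$, so
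\begin{equation}
\rho_J^{\bar qq}=-h\,m\langle\bar qq\rangle\,\nu_{n-1}\,s^{J-2}w^{2J-3}(J+nr).\label{qq}
\end{equation}

For the gluon condensate we use the external field method \cite{Schwinger,NSVZ} in Euclidean space, where $z\cdot z^*=1$. To this order the field can be taken constant and abelian, with $F^2\equiv F_{\mu\nu}F_{\mu\nu}=\frac{2\pi^2}3\langle\frac{\alpha_sGG}\pi\rangle$. Each propagator is a straight Wilson line times
\[
\int_0^\infty\frac{d\tau_i}{2\tau_i}\,\frac{e^{-{\sf x}_i^2/4\tau_i-m_i^2\tau_i}}{(4\pi\tau_i)^2}\Big[\slashed{\sf x}_i\Big(1-\frac{F^2m_i^2\tau_i^3}{12}\Big)-\frac{i\tau_i}4\{\slashed{\sf x}_i,\gamma_\mu\gamma_\nu F_{\mu\nu}\}\Big].
\]
We have dropped the chirality-flip part, which does not survive the trace.

We generate the covariant derivatives by splitting the two currents by $\alpha z$ and $\alpha'z^*$, with straight Wilson lines. If ${\sf x}$ is the distance between the currents, then ${\sf x}_{1,2}={\sf x}\pm(\alpha z-\alpha'z^*)/2$. The four Wilson lines close into the gauge invariant phase
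\begin{equation}
e^{i\Phi},\qquad \Phi=\tfrac12F_{\mu\nu}\Sigma_\mu{\sf x}_\nu,\qquad\Sigma=\alpha z+\alpha'z^* .
\end{equation}
Let $\perp$ denote the plane of $z$ and $z^*$, and $\parallel$ its complement. Averaged over the orientation of the field, one quarter of the trace times $e^{i\Phi}$ is
\begin{align}
-{\sf x}_\parallel^2+\frac{F^2}{12}\Big\{&{\sf x}_\parallel^2\,m^2\tau_1^3+\tau_1\tau_2\big({\sf x}_\parallel^2+2\,{\sf x}_{1\perp}\!\cdot{\sf x}_{2\perp}\big)\nonumber\\
&+{\sf x}_\parallel^2\Big[\frac{(\tau_1+\tau_2)\alpha\alpha'}{2}+\frac{\Sigma^2{\sf x}^2-(\Sigma\cdot{\sf x})^2}{8}\Big]\Big\}.\label{trace}
\end{align}
The second line comes from $\Phi$.

Put $\tau_1=\tau/\bar u$, $\tau_2=\tau/u$ and $\theta=\alpha\alpha'/[2(\tau_1+\tau_2)]$. The Gaussian ${\sf x}$ integral gives an overall factor $e^\theta$ and the substitutions
\begin{gather*}
{\sf x}_\parallel^2\to4\tau(1+\tau),\qquad {\sf x}_\parallel^4\to16\tau^2(2+4\tau+\tau^2),\qquad {\sf x}_{1\perp}\!\cdot{\sf x}_{2\perp}\to4\tau(1+\theta),\\
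\Sigma^2{\sf x}^2-(\Sigma\cdot{\sf x})^2\to4(\tau_1+\tau_2)\,\theta\,\big[{\sf x}_\parallel^2+2\tau-(2u-1)^2(\tau_1+\tau_2)\theta\big].
\end{gather*}
Taking the coefficient of $(\alpha\alpha')^n$ replaces $\theta$ by $n$ and $\theta^2$ by $n(n-1)$. The first term of Eq.~(\ref{trace}) reproduces the Born term, and the others give
\begin{align}
\rho_J^{GG}={}&\frac{n!\,s^{J-2}}{24\cdot2^n}\Big\langle\frac{\alpha_sGG}{\pi}\Big\rangle\int_0^1du\,\Big(\frac{u\bar u}{\tau}\Big)^{J-2}\Big\{(1+\tau)\Big[\frac{n(n-3)}2-\frac{r\tau u^2}{\bar u}\Big]\nonumber\\
&\qquad-u\bar u\big[(n+1)(2n+3)+(2n^2+7n+1)\tau+2n\tau^2\big]\Big\}.\label{GG}
\end{align}
In this formula $\tau^{-j}$ stands for $(1-r/\bar u)_+^j/j!$ if $j\ge0$, and $\tau^{j}$ for $\delta^{(j-1)}(1-r/\bar u)$ if $j\geq1$. For $J=2$ and $m=0$ it gives $-\frac1{18}\langle\frac{\alpha_sGG}\pi\rangle$, which is the known light tensor meson result \cite{AS} in our normalization.

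\subsection{The sum rules}

For $J=3$, Eqs.~(\ref{pert}), (\ref{qq}) and (\ref{GG}) combine into
\begin{align}
\rho_{QCD}=144\rho_3={}&\frac{9s^3}{140\pi^2}\Big[w^6(4+3r)+\frac{14mm_s}{s}w^5+\frac{\alpha_s}{3\pi}\,7R_3\Big]\nonumber\\
&-\frac{4\alpha_s}\pi\,m\langle\bar ss\rangle\,s\,w^3(3+2r)\nonumber\\
&-\frac3{10}\Big\langle\frac{\alpha_sGG}\pi\Big\rangle\,s\,w^2\big(18+16r+14r^2-3r^3\big).\label{rho}
\end{align}

The last line differs from Ref.~\cite{Wang}. The terms of Eq.~(\ref{trace}) without $\Phi$ give $s\langle\frac{\alpha_sGG}\pi\rangle(-\frac45+r+2r^3-4r^4+\frac95r^5)$, whose Borel transform is exactly the term $\Pi^\eta_{GG}$ of that paper. The terms from $\Phi$ do not reproduce its $\Pi_{GG}^V$. There the gluon field is dropped at one current while the propagators are taken to be translation invariant, which loses the part of $\Phi$ proportional to $\alpha'$.

The heavy quark limit decides between the two results. With $s=m^2+m\omega$ and $m\to\infty$, the terms of Eq.~(\ref{rho}) without radiative corrections become
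\begin{equation}
\frac9{20\pi^2}\Big[\omega^6+2m_s\omega^5-30\pi^2\Big\langle\frac{\alpha_sGG}\pi\Big\rangle\omega^2\Big].
\end{equation}
Up to the normalization of the current, this agrees with the independent HQET calculation, Eq.~(20) of Ref.~\cite{Zhou}. The gluon condensate term of Ref.~\cite{Wang} is nine times smaller in this limit.

After the Borel transformation and the subtraction of the continuum above $s_0$, we obtain
\begin{equation}
f_{D_{s3}^*}^2(\mu)\,e^{-M_{D_{s3}^*}^2/T^2}=I_0,\qquad M_{D_{s3}^*}^2=\frac{I_1}{I_0},\qquad
I_j=\int_{m^2}^{s_0}ds\,s^j\rho_{QCD}(s)\,e^{-s/T^2}.\label{SR}
\end{equation}
For four flavors the decay constant runs as $f_{D_{s3}^*}(\mu)\propto\alpha_s(\mu)^{2/3}$.

\section{Numerical results and discussions}

Table~1 gives the relative correction $R_3/\phi$ from Eq.~(\ref{R3}). The integrals below were evaluated by hand from these values, with Simpson's rule below $s_0$ and the three-point Gauss--Laguerre rule above it. This is accurate to about one percent.

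\begin{table}[h]
\centering\small
\begin{tabular}{|c|cccccccccc|}\hline
$s/m^2$&1.5&2&2.5&3&3.5&4&4.5&5&6&8\\\hline
$-R_3/\phi$&7.49&6.44&5.66&4.99&4.38&3.82&3.30&2.83&1.96&0.49\\\hline
\end{tabular}
\caption{The relative two-loop correction in units of $h$, at $\mu=m$.}
\end{table}

We first consider the mass scheme. If the $\overline{\rm MS}$ mass $\overline m(\mu)$ is used, $R_3$ receives the additional term $-3r(1+r)w^5[8+6\ln(\mu^2/\overline m^2)]$. Ref.~\cite{Wang} prefers $\mu=2.1\,{\rm GeV}$ and $\overline m=1.12\,{\rm GeV}$, for which $h=0.031$. The correction is then $-135\%$, $-92\%$ and $-72\%$ of the Born term at $\sqrt s=2.24$, $2.74$ and $3.17\,{\rm GeV}$. The leading order is thus not a usable approximation for that choice. With the pole mass and $\mu=m$, the correction is only about $-15\%$, and we adopt this scheme.

The value $\overline m_c(\overline m_c)=1.275\,{\rm GeV}$ used in Ref.~\cite{Wang} corresponds to the one-loop pole mass $1.49\,{\rm GeV}$. We take $m=(1.5\pm0.1)\,{\rm GeV}$ and $\mu=1.5\,{\rm GeV}$, with $\alpha_s=0.352$ and $m_s=0.10\,{\rm GeV}$. For the condensates we take $\langle\bar ss\rangle=-(0.015\pm0.005)\,{\rm GeV}^3$ and $\langle\frac{\alpha_sGG}\pi\rangle=(0.012\pm0.004)\,{\rm GeV}^4$.

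The threshold is $s_0=11.25\,{\rm GeV}^2$, that is $\sqrt{s_0}=(3.35\pm0.10)\,{\rm GeV}$. This is the gap of $0.5\,{\rm GeV}$ above the ground state assumed in Ref.~\cite{Wang}. We do not tune any parameter to reproduce the mass. The decay constant is extracted with the measured mass in Eq.~(\ref{SR}). The results are shown in Table~2.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|ccccc|c|c|c|c|}\hline
$T^2$&Born&$\alpha_s$&$m_s$&$\langle\bar ss\rangle$&$\langle GG\rangle$&$I_1/m^2$&pole&$M$&$f$\\\hline
1.50&0.346&$-0.057$&0.029&0.032&$-0.148$&0.854&67\%&3.09&2.8\\
1.80&0.854&$-0.134$&0.067&0.064&$-0.278$&2.375&55\%&3.05&3.0\\
2.25&2.193&$-0.331$&0.163&0.134&$-0.546$&6.673&39\%&3.05&3.2\\\hline
\end{tabular}
\caption{The five contributions to $I_0$, and $I_1/m^2$, in units of $9m^8/(140\pi^2)=0.167\,{\rm GeV}^8$. The pole contribution is $I_0(s_0)/I_0(\infty)$. $T^2$, $M$ and $f$ are in ${\rm GeV}^2$, ${\rm GeV}$ and ${\rm GeV}^4$.}
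\end{table}

We choose $T^2=1.8\,{\rm GeV}^2$. There the pole contribution exceeds one half, and the gluon condensate is $22\%$ of the Born term before the continuum is subtracted.

Evaluating the sum rule at $\mu=1.1$ and $2.1\,{\rm GeV}$, and evolving back to $1.5\,{\rm GeV}$, gives $f_{D_{s3}^*}=3.02$ and $2.93\,{\rm GeV}^4$. This spread of $3\%$ replaces the ambiguity of $\pm12\%$ which the running of the current produces at leading order. The linearized uncertainties are
\begin{center}
\begin{tabular}{|c|cccccc|}\hline
&$m$&$s_0$&$\langle GG\rangle$&$\langle\bar ss\rangle$&$\mu$&$T^2$\\\hline
$\delta M$ (GeV)&0.04&0.04&0.09&0.02&0.05&0.03\\
$\delta f$ (GeV$^4$)&0.45&0.21&0.24&0.06&0.07&0.20\\\hline
\end{tabular}
\end{center}
Adding them in quadrature, we obtain
\begin{equation}
M_{D_{s3}^*}=(3.05\pm0.12)\,{\rm GeV},\qquad f_{D_{s3}^*}(1.5\,{\rm GeV})=(3.0\pm0.6)\,{\rm GeV}^4 .
\end{equation}

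At $2.1\,{\rm GeV}$ the decay constant is $(2.7\pm0.5)\,{\rm GeV}^4$. Ref.~\cite{Wang} found $(6.02\pm1.02)\,{\rm GeV}^4$ with the quark masses at that scale and the same gluon condensate. The reduction does not depend on the model of the continuum. The hadronic spectral density is positive, so $s_0\to\infty$ in Eq.~(\ref{SR}) gives an upper bound. For the central inputs and a narrow resonance it is $f_{D_{s3}^*}(2.1\,{\rm GeV})\lesssim3.6\,{\rm GeV}^4$.

The mass lies $1.6$ standard deviations above the measured value, and the excess comes from the gluon condensate. With the smaller condensate $0.005\,{\rm GeV}^4$ used in Ref.~\cite{Zhou}, we would obtain $2.93\,{\rm GeV}$. The D-wave assignment thus remains compatible with the sum rule, but the exact agreement in Ref.~\cite{Wang} is not a precision test of it.

The quoted errors do not cover violations of duality beyond the variation of $s_0$. We have not calculated the $\mathcal O(\alpha_sm_s)$ terms or the condensates of dimension higher than four. The mixed condensate vanishes at tree level, and the three-gluon term given in Ref.~\cite{Wang} is below $0.1\%$ of $I_0$ for the standard value of that condensate.

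\section{Conclusion}

In this article, we have derived the two-loop spectral density of the heavy-light twist-two current for every spin and any heavy quark mass, together with the leading quark and gluon condensate terms. The formulas reproduce the known vector, light tensor and HQET results where these exist. For the $D_{s3}^*(2860)$ they bring the sum rule to next-to-leading order and correct its gluon condensate term. The decay constant now has a definite normalization scale, $f_{D_{s3}^*}(1.5\,{\rm GeV})=(3.0\pm0.6)\,{\rm GeV}^4$, and is about half of the earlier value. The same formulas apply to the $2^+$, $3^-$, $4^+,\dots$ charmed and bottom mesons.

\begin{thebibliography}{99}
\bibitem{BaBar} B. Aubert et al., Phys. Rev. Lett. {\bf 97} (2006) 222001; Phys. Rev. D {\bf 80} (2009) 092003.
\bibitem{LHCb} R. Aaij et al., arXiv:1407.7574; arXiv:1407.7712.
\bibitem{SVZ} M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. B {\bf 147} (1979) 385.
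\bibitem{RRY} L. J. Reinders, H. Rubinstein and S. Yazaki, Phys. Rept. {\bf 127} (1985) 1.
\bibitem{Wei} W. Wei, X. Liu and S. L. Zhu, arXiv:hep-ph/0612066.
\bibitem{Zhou} D. Zhou, E. L. Cui, H. X. Chen, L. S. Geng, X. Liu and S. L. Zhu, arXiv:1410.1727.
\bibitem{Wang} Z. G. Wang, arXiv:1603.06026.
\bibitem{WangDi} Z. G. Wang and Z. Y. Di, arXiv:1405.5092.
\bibitem{WangDecay} Z. G. Wang, arXiv:1606.02855.
\bibitem{Colangelo} P. Colangelo, F. De Fazio, C. la Torre and G. Roselli, arXiv:2604.26406.
\bibitem{CS} K. G. Chetyrkin and M. Steinhauser, arXiv:hep-ph/0108017, and references therein.
\bibitem{Tensor} {\it Correlator with tensor currents and two masses at two loops}, Eur. Phys. J. C (2026), doi:10.1140/epjc/s10052-026-15305-y.
\bibitem{BN} E. Bagan and S. Narison, Phys. Lett. B {\bf 214} (1988) 451.
\bibitem{Gracey} J. A. Gracey, arXiv:0903.4623.
\bibitem{Schwinger} J. Schwinger, Phys. Rev. {\bf 82} (1951) 664.
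\bibitem{NSVZ} V. A. Novikov, M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Fortsch. Phys. {\bf 32} (1984) 585.
\bibitem{AS} T. M. Aliev and M. A. Shifman, Phys. Lett. B {\bf 112} (1982) 401.
\end{thebibliography}
\end{document}
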